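\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}\newcommand{\mm}{\mathfrak m}\newcommand{\ff}{\mathfrak f}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}\newcommand{\MM}{\mathsf M}\newcommand{\PP}{\mathbb P}
\newcommand{\Cl}{\mathrm{Cl}}\newcommand{\Sel}{\mathrm{Sel}}\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Frob}{\mathrm{Frob}}\newcommand{\Sur}{\mathrm{Sur}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

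\title{Bad parts of class groups beyond genus theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and $A$ any finite abelian group. We study the components of $p$-class groups of $A$-extensions attached to characters whose order is divisible by $p$ but is not a power of $p$. Modulo ramified primes, they obey the Cohen--Lenstra law up to escape of mass. We find the threshold at which mass escapes and show that the law then reappears one layer higher. Unconditionally, every module occurs in that layer for a positive proportion of the fields, ordered by product of ramified primes.
\end{abstract}

\section{Introduction}
Genus theory forces the $p$-class group of a typical cyclic field of degree $p$ to be large. Gerth \cite{Gerth} predicted that the Cohen--Lenstra heuristics \cite{CL} become correct once the forced part is removed, and this was proved by Smith \cite{Smith}; see also Koymans--Pagano \cite{KP}.

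Liu \cite{Liu} formulated the corresponding conjecture for an arbitrary finite abelian group $A$. Let $e$ be a nontrivial primitive idempotent of $\Q_p[A]$. Then $\OO:=e\Z_p[A]$ is a discrete valuation ring. Write $\mm$ for its maximal ideal, $k$ for its residue field and $Q:=|k|$. For an $A$-extension $K/\Q$ put
\[
e\Cl(K):=\Cl(K)[p^\infty]\otimes_{\Z_p[A]}\OO,\qquad I_e:=\bigcap_{0\ne\gamma\in A}\Big(1-\gamma,\ \sum_{j=1}^{\ord\gamma}\gamma^j\Big)\OO .
\]
Liu conjectures that, for totally real $K$, the module $I_e\cdot e\Cl(K)$ is distributed according to $\mu_1$, where
\[
\mu_u(M):=\frac{\prod_{i>u}(1-Q^{-i})}{|M|^u\,|\mathrm{Aut}_\OO(M)|}.
\]
For $p$ odd and $A$ a $p$-group, Koymans and Liu \cite{KL} determined the complementary quotient $e\Cl(K)/I_e\cdot e\Cl(K)$ for $100\%$ of the fields.

In this paper $A$ is arbitrary and we study the random part. Factor the character $\theta:A\to\OO^*$, $\gamma\mapsto e\gamma$, as $\theta=\psi\chi$, with $\psi$ of order prime to $p$ and $\chi$ of order $p^a$. We call $e$ \emph{mixed} if $\psi\neq1$ and $\chi\ne1$. Let $F\subset K_e\subseteq K$ be the cyclic fields cut out by $\psi$ and $\theta$, and define
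\[
Y(K):=\big(\Cl(K_e)/\langle\text{ramified primes of }K_e\rangle\big)[p^\infty]\otimes_{\Z_p[A]}\OO .
\]
Liu's module is always isomorphic to a quotient of $Y(K)$, see Lemma \ref{lLiu}.

Mixed idempotents present a difficulty that is absent for $p$-groups. The first layer of $Y(K)$ involves
\[
R(K):=\dim_k\ (\Cl(F)/p)^\psi ,
\]
and $p$ is a \emph{good} prime for $F$. For general $p$ and $\psi$ we know of no bound better than $R(K)\ll\log|\mathrm{Disc}\,F|$, even for $100\%$ of the fields. Our results determine how much this matters.

Fix $\gamma_\infty\in A[2]$. Let $\cF(X)$ be the set of $A$-extensions with complex conjugation $\gamma_\infty$ and product of ramified primes at most $X$. Put $u=1$ if $\psi(\gamma_\infty)=1$ and $u=0$ otherwise. Finally, let
\[
c_e:=\frac1{|\theta(A)|}\sum_{C}|\chi(C)|,
\]
where $C$ runs over the cyclic subgroups of $\ker\psi$ with $\chi(C)\ne1$.

\begin{theorem}\label{tMain}
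Let $p$ be odd, $A$ a finite abelian group, $e$ a mixed idempotent and $\epsilon>0$. For each $X$ let $\cS(X)\subseteq\cF(X)$ be a subset defined by a condition on $F$ (for instance $\cS(X)=\cF(X)$).
\begin{enumerate}
\item[(i)] There is $\kappa(X)\in[0,1]$ such that for every finite $\OO$-module $M$
\[
\#\{K\in\cS(X):Y(K)\cong M\}=\kappa(X)\,\mu_u(M)\,\#\cS(X)+o(\#\cF(X)).
\]
\item[(ii)] If $R(K)\le(c_e-\epsilon)\log\log X$ on $\cS(X)$, then we may take $\kappa(X)=1$, and $I_e\cdot e\Cl(K)\cong Y(K)$ for all but $o(\#\cF(X))$ of the $K\in\cS(X)$.
\item[(iii)] If $R(K)\ge(c_e+\epsilon)\log\log X$ on $\cS(X)$, then we may take $\kappa(X)=0$. If moreover $\max_{\cS(X)}R(K)=o(\log X)$, then for every finite $\OO$-module $M$
\[
\#\{K\in\cS(X):\mm Y(K)\cong M\}=\mu_u(M)\,\#\cS(X)+o(\#\cF(X)).
\]
\end{enumerate}
\end{theorem}

The condition $R(K)=o(\log X)$ is what the $\ell$-torsion conjecture asserts for $F$. Our method still works when $R(K)$ is a small multiple of $\log X$, which is the case for a positive proportion of the fields. We thereby obtain a result that needs no information on good primes.

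\begin{theorem}\label{tPositive}
Let $p$ be odd, $A$ a finite abelian group and $e$ a mixed idempotent. For every finite $\OO$-module $M$,
\[
\liminf_{X\to\infty}\frac{\#\{K\in\cF(X):\mm Y(K)\cong M\}}{\#\cF(X)}>0 .
\]
In particular $\mm I_e\cdot e\Cl(K)=0$ for a positive proportion of the $A$-extensions.
\end{theorem}

Theorem \ref{tMain}(ii) reduces Liu's conjecture to a weak form of the classical heuristics.

\begin{corollary}\label{cLiu}
Let $p$ be odd, $e$ mixed and $\gamma_\infty=0$. Suppose that $R(K)=o(\log\log X)$ for $100\%$ of the $K\in\cF(X)$, as is the case if $R(K)$ has a limiting probability distribution. Then $I_e\cdot e\Cl(K)$ has limiting distribution $\mu_1$.
\end{corollary}

For example, if $A=\Z/2p\Z$ and $\theta$ is faithful, then $F$ is quadratic, $I_e=\mm$ and $c_e=1/2$. We stress that we do not prove Liu's conjecture unconditionally, since we cannot exclude that $R(K)$ is often above the threshold.

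\subsection{Related results}
Smith \cite{Smith} treats twists of order $p$ of a \emph{fixed} Galois module, and the residual module is also fixed in the main theorem of Koymans--Smith \cite{KS}. In \cite{KP} and \cite{KL} it is trivial. Here it is $k(\psi)$, which varies, typically has conductor a power of $X$, and has a Selmer group of unknown size. For a fixed odd character $\psi$, and twists of order $p$ ramified only at primes with $\psi(q)\ne1$, Kumar \cite{Kumar} showed that the $\psi$-part of the class group has constant size for a positive proportion of the twists, building on Kriz--Nordentoft \cite{KN}. For the full family, Liu \cite{Liu} proved lower bounds from genus theory, and a weighted version of the predicted moments over $\FF_q(t)$ as $q\to\infty$. For what is known about $R(K)$ we refer to \cite{DH,EV,FSW}.

\subsection{Methods}
Section \ref{sLocal} identifies the dual of $Y(K)$ with a Selmer group. As in \cite{KL}, the comparison with $e\Cl(K)$ depends on the vanishing of a dual Selmer group.

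Section \ref{sTwist} presents the twists of this Selmer group by a single matrix over a group ring, using auxiliary primes in the manner of Mazur--Rubin \cite{MR} (compare \cite{Kumar}). Following Smith, we take iterated differences over cubes of twists. We evaluate the top difference, a Massey product in the spirit of \cite{LLSWW}, as a Frobenius symbol in an extension of Heisenberg type. The symbol oscillates because this extension is nonabelian, even if the Selmer classes are unramified.

Section \ref{sOsc} gives a Chebotarev theorem with a power saving for almost all of these extensions, by the zero density method of \cite{KM,PTW}; see also \cite{LS}. The power saving is what lets us compute moments of cokernels of matrices of size $\asymp\log X$. This is done in Section \ref{sChar}, and Section \ref{sProof} completes the proofs.

\subsection{Notation}
\begin{itemize}
\item Throughout, $p$ is odd and $e$ is mixed. We put $N_0:=2|A|$ and $\pi:=\zeta-1$, where $\zeta$ generates $\chi(A)$. Thus $\pi$ is a uniformizer. For a character $\delta$ with values in $\chi(A)$, put $\dot\delta:=(\delta-1)/\pi \bmod\pi$, a homomorphism to $\FF_p$. We fix a cyclic $p$-subgroup $C_\chi\subseteq A$ with $\chi(C_\chi)=\chi(A)$.
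\item An $A$-extension is a surjection $\varphi:G_\Q\to A$, through which we view $\theta,\psi,\chi$ as Galois characters. We write $\ff(\cdot)$ for the product of the ramified primes, $G_v$ for a decomposition group, and $N_\ell$ for the closed normal subgroup of $G_\Q$ generated by inertia at $\ell$.
\item We fix an embedding $\theta(A)\subset\mathbb C^*$, a character $\mathbf e$ of $\mathrm{Frac}(\OO)/\OO$ that is nontrivial on $\pi^{-1}\OO/\OO$, and an isomorphism of groups $\mu_p\cong\FF_p$.
\item For a prime $x$ of $\overline\Q$ above $q\equiv1\bmod p$, we choose a generator $\tau_x$ of tame inertia such that $\inv_q(\alpha\cup\beta)=\alpha(\tau_x)\beta(\Frob_x)$ for $\alpha\in H^1(G_q,\FF_p)$ and $\beta\in H^1_{\rm nr}(G_q,\mu_p)$.
\item For each cyclic $C\subseteq A$ we fix an isomorphism $\mu_{|C|}\cong C$. If $q\equiv1\bmod|C|$, the power residue symbol at $x$ is then a Dirichlet character $\varphi_x$ modulo $q$ with image $C$. Put $\chi_x:=\chi\circ\varphi_x$. For fixed $d$, the value $\chi_x(d)$ is a function of $\Frob_x$ in $\Q(\mu_{N_0},d^{1/p^a})$. For $C=C_\chi$, local class field theory shows that $\dot\chi_x(\tau_x)$ is a nonzero constant independent of $x$.
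\end{itemize}

\section{Local conditions}\label{sLocal}
In this section and the next we fix $K$ and assume that $F\cap\Q(\mu_{N_0})=\Q$. We will see that this holds for $100\%$ of the fields. We call a prime $v$ \emph{split} if $\psi(G_v)=1$.

\subsection{A Selmer structure}
Let $G$ be a finite abelian quotient of $G_\Q$ of exponent dividing $p^a$. Assume that $G$ is unramified at $p$ and at all split primes, and that $G_v$ has trivial image in $G$ if $v$ is split and $\theta$ ramifies at $v$. On a finite $\OO[G]$-module $L$ we let $g\in G_\Q$ act as $\theta(g)g$. All composition factors are then $k=k(\psi)$, so $L$ and its Cartier dual $L^*$ have no global invariants.

If $v$ is split and $\theta$ ramifies at $v$, let $\pi^t$ generate the ideal spanned by $\theta(G_v)-1$. Put $z_v:=(\theta-1)/\pi^t$. This is a cocycle on $G_v$ that takes a unit value. Define
\[
\cL_v(L):=\begin{cases}0&\text{if $v$ is not split},\\ H^1_{\rm nr}(G_v,L)&\text{if $v$ is split and $\theta$ is unramified at $v$},\\ \{[z_vl]:l\in L\}&\text{if $v$ is split and $\theta$ ramifies at $v$}.\end{cases}
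\]
In the first case $H^0(G_v,L)=H^1_{\rm nr}(G_v,L)=0$. In the third, the $|L|$ distinct cocycles $z_vl$ include all coboundaries. Hence $|\cL_v(L)|=|H^0(G_v,L)|$ for every prime $v$.

Let $\Sel(L)$ and $\Sel^*(L)\subseteq H^1(G_\Q,L^*)$ be the Selmer group and its dual. For a finite set $T$ of primes, let $\Sel^T(L)$ be obtained by dropping the conditions at $T$. Its dual $\Sel^*_T(L)$ consists of the classes of $\Sel^*(L)$ that vanish at $T$. An exact sequence $0\to L'\to L\to L''\to0$ gives an exact sequence
\begin{equation}\label{eLeft}
0\to\Sel^T(L')\to\Sel^T(L)\to\Sel^T(L''),
\end{equation}
because in each of the three cases the preimage of $\cL_v(L)$ is $\cL_v(L')$.

\begin{lemma}\label{lGW}
Suppose that $L\ne0$, that $p\notin T$, and that $G_q$ acts trivially on $L$ and $L^*$ for all $q\in T$. Then $|\Sel^T(L)|=|\Sel_T^*(L)|\cdot|L|^{|T|-u}$. If $\Sel^*_T(k)=0$, then $\Sel^*_T(L)=0$.
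\end{lemma}

\begin{proof}
The first claim is the Greenberg--Wiles formula \cite[8.7.9]{NSW}: a prime of $T$ contributes $|L|$ and the real place contributes $|L|^{-u}$. If $\Sel_T^*(k)=0$, then $|\Sel^T(k)|=Q^{|T|-u}$, so \eqref{eLeft} gives $|\Sel^T(L)|\le|L|^{|T|-u}$.
\end{proof}

\subsection{Comparison with class groups}
Here $G=1$. Let $V:=\mathrm{Frac}(\OO)/\OO$ with action $\theta$. Put $\cL_v(V):=0$ if $\theta$ ramifies at $v$, and $\cL_v(V):=H^1_{\rm nr}(G_v,V)$ otherwise. These groups are divisible.

\begin{lemma}\label{lY}
We have $\Hom_\OO(Y(K),V)=\Sel(V)$ and $\Sel(V)[\pi^N]=\Sel(V[\pi^N])$ for all $N$.
\end{lemma}

\begin{proof}
Since $\psi\ne1$, the cohomology of $\Gal(K_e/\Q)$ with values in $V$ vanishes. So $H^1(G_\Q,V)=\Hom(G_{K_e},V)^A$. At a ramified prime $v$, the decomposition group $D_v$ of $K_e$ is cyclic and a generator $\gamma$ satisfies $(\gamma-1)V=V$. Thus $H^1(D_v,V)=0$, and a class vanishes on $G_v$ as soon as it vanishes over the completion of $K_e$. Class field theory gives the first claim.

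For the second, $H^1(G_\Q,V[\pi^N])=H^1(G_\Q,V)[\pi^N]$. At a split ramified prime, a coboundary $(\theta-1)y=z_v\pi^ty$ has values in $V[\pi^N]$ exactly when $\pi^ty\in V[\pi^N]$. At the other primes the conditions clearly agree.
\end{proof}

The ideal attached to $\gamma$ in the definition of $I_e$ is $(1-\theta(\gamma))$ if $\theta(\gamma)\ne1$, and $(\ord\gamma)$ otherwise. So $I_e$ is the ideal attached to some $\gamma_e\ne0$ of $p$-power order, which we fix. Note that $\ord\gamma_e\in I_e$.

\begin{lemma}\label{lLiu}
The module $I_e\cdot e\Cl(K)$ is isomorphic to a quotient of $Y(K)$. Let $T$ be a set of primes $q\ne p$ with inertia group $\langle\gamma_e\rangle$ in $A$ and with $\theta(G_q)=\langle\theta(\gamma_e)\rangle$. If $\Sel^*_T(k)=0$, then $I_e\cdot e\Cl(K)\cong Y(K)$.
\end{lemma}

\begin{proof}
Let $\varpi$ generate $I_e$. As in Lemma \ref{lY}, $\Hom_\OO(e\Cl(K),V)$ is the Selmer group $S'$ for the conditions $\cL_v':=H^1(\widehat D_v,V)\supseteq\cL_v(V)$. Here $\widehat D_v$ is the quotient of $G_v$ by the inertia group of the completion of $K$; it is abelian.

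If $\theta(\gamma)\ne1$ for some $\gamma\in\widehat D_v$, then $\theta(\gamma)-1$ kills $\cL'_v$, and hence so does $\varpi$. Otherwise $\cL'_v=\Hom(\widehat D_v,V)$, and $\varpi$ is divisible by the order of each element of inertia, so $\varpi\cL_v'$ is unramified. Thus $\varpi S'\subseteq\Sel(V)$, which is the first claim. This part does not use the assumption on $F$.

For the second claim, Lemma \ref{lGW} gives $\Sel_T^*(V[\varpi])=0$. By Poitou--Tate duality, $H^2(G_\Q,V[\varpi])$ has no nonzero locally trivial class, and $H^1(G_\Q,V[\varpi])$ surjects onto $\bigoplus_{v\notin T}H^1(G_v,V[\varpi])/\cL_v$. Let $\alpha\in\Sel(V)$. It is locally divisible by $\varpi$ inside $\cL_v(V)$. So $\alpha=\varpi\alpha'$ globally, and we can adjust $\alpha'$ to lie in $\cL_v(V)$ for all $v\notin T$.

Let $q\in T$. If $\theta(\gamma_e)\ne1$, then $H^1$ of inertia at $q$ with values in $V$ vanishes. If $\theta(\gamma_e)=1$, then $\alpha'$ is a homomorphism on tame inertia of order dividing $\ord\gamma_e$. In both cases $\alpha'$ lies in $\cL_q'$. Hence $\varpi S'=\Sel(V)$.
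\end{proof}

\section{Selmer groups of twists}\label{sTwist}
\subsection{A universal matrix}
Let $G$ be as in Section \ref{sLocal}, fix $N\ge1$, and put $\Lambda:=(\OO/\pi^N)[G]$. Let $n:=\dim_k\Sel(k)$, which is the rank of $Y(K)$. Then $\dim_k\Sel^*(k)=n+u$.

Let $E_0$ be the abelian field cut out by $\theta$, $G$ and $\mu_{p^N}$. Restriction to $G_{E_0}$ is injective on $\Sel(k)$ and on $\Sel^*(k)$. So we can choose $g_1,\dots,g_n\in G_{E_0}$ such that evaluation at the $g_i$ is an isomorphism $\Sel(k)\to k^n$. By Chebotarev's theorem we can also choose a set $T$ of $n+u$ primes, completely split in $E_0$, with $\Sel^*_T(k)=0$. For a finite $\Lambda$-module $L$ we get natural maps
\[
\mathrm{ev}:\Sel^T(L)\to L^n,\qquad \mathrm{ram}:\Sel^T(L)\to L^{n+u},
\]
by evaluating at the $g_i$ and at one $\tau_x$ above each prime of $T$.

\begin{prop}\label{pMatrix}
The map $\mathrm{ev}$ is bijective, and $\mathrm{ram}\circ\mathrm{ev}^{-1}$ is given by an $(n+u)\times n$ matrix $\MM$ over $\Lambda$, independent of $L$, with entries in the maximal ideal. For every character $\xi:G\to\chi(A)$, the module $Y/\pi^NY$ attached to $\theta\xi$ is the cokernel of the transpose of $\MM(\xi)$.
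\end{prop}

\begin{proof}
Lemma \ref{lGW} gives $|\Sel^T(L)|=|L|^n$. In particular $\Sel^T(k)=\Sel(k)$. By \eqref{eLeft} and induction on the length, $\mathrm{ev}$ is injective, hence bijective. A natural map $L^n\to L^{n+u}$ is given by a matrix, as one sees from $L=\Lambda$, and here the map vanishes for $L=k$. Its kernel is isomorphic to $\Sel(L)$. Now apply Lemma \ref{lY} to $\theta\xi$, which has the same cocycles $z_v$ as $\theta$.
\end{proof}

Write $\MM=\sum_{g\in G}\MM_g\,g$. Given characters $\delta_1,\dots,\delta_j$ of $G$ and $I\subseteq[j]:=\{1,\dots,j\}$, put
\[
\MM[I]:=\sum_g\MM_g\prod_{i\in I}\dot\delta_i(g)\bmod\pi .
\]
This is multilinear in the $\dot\delta_i$ with $i\in I$, and $\MM[\emptyset]=0$. Put $\Delta_\delta\MM(\xi):=\MM(\xi\delta)-\MM(\xi)$. For $j<N$ we have
\begin{equation}\label{eDiff}
\Delta_{\delta_1}\cdots\Delta_{\delta_j}\MM(\xi)=\sum_g\MM_g\,\xi(g)\prod_i(\delta_i(g)-1)\equiv\pi^j\,\MM[[j]]\pmod{\pi^{j+1}}.
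\end{equation}

\subsection{The top difference as a Frobenius symbol}
Fix $j\geq1$ and $\delta_1,\dots,\delta_{j-1}$. Put
\[
B:=k[\varepsilon_1,\dots,\varepsilon_{j-1}]/(\varepsilon_i^2),\qquad\rho:=\psi\prod_{i<j}(1+\varepsilon_i\dot\delta_i).
\]
Then $B$ is a $\Lambda$-algebra on which $G_\Q$ acts by $\rho$, and $\MM$ maps to $\sum_I\MM[I]\prod_{i\in I}\varepsilon_i$. Let $\mathrm{top}:B\to k$ be the coefficient of $\varepsilon_1\cdots\varepsilon_{j-1}$. The pairing $\mathrm{top}(bb')$ is perfect. So the Cartier dual of $B(\rho)$ is $B(\rho^{-1})(1)$, and we may take the local pairings to be $B$-valued.

\begin{prop}\label{pRec}
Let $\mathbf x_1,\dots,\mathbf x_r\in k^n$ be independent columns and $\mathbf y_1,\dots,\mathbf y_r\in k^{n+u}$ independent rows, such that
\begin{equation}\label{eLower}
\MM[I]\mathbf x_l=0\quad\text{and}\quad\mathbf y_l\MM[I]=0\qquad\text{for all $l$ and all }I\subseteq[j-1].
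\end{equation}
Let $\Sigma$ be a finite set of primes containing $p$, the primes where $\rho$ ramifies and the split primes where $\theta$ ramifies. Then there are cocycles $\alpha_l$ with values in $B(\rho)$, cocycles $\beta_l$ with values in $B(\rho^{-1})(1)$, and a cochain $\phi$ with $d\phi=\sum_l\alpha_l\cup\beta_l$, all unramified outside $\Sigma$, with the following properties.

The classes of the $\alpha_l$ are independent modulo the maximal ideal of $B$, as are those of the $\beta_l$. For every character $\delta_j$ of $G$ that is trivial on $G_v$ for all $v\in\Sigma$,
\[
\sum_l\mathbf y_l\MM[[j]]\mathbf x_l=\sum_q\dot\delta_j(\tau_x)\,\mathrm{top}\,\Theta(\Frob_x),\qquad\text{where }\ \Theta(g):=\phi(g)-\sum_l\frac{\alpha_l(g)\beta_l(g)}{\rho(g)-1}.
\]
Here $q$ runs over the primes where $\dot\delta_j$ ramifies, and $x$ is any prime above $q$.
\end{prop}

\begin{proof}
Let $\alpha_l$ represent $\mathrm{ev}^{-1}(\mathbf x_l)$. By \eqref{eLower} it lies in $\Sel(B)$. Also $\mathbf y_l$ kills the image of $\mathrm{ram}$ in $B^{n+u}$. By Poitou--Tate duality there is $\beta_l\in\Sel^*(B)$ whose values at the Frobenius elements of $T$ form the row $\mathbf y_l$. This gives the independence. The class of $\sum\alpha_l\cup\beta_l$ is locally trivial everywhere. As $\Z[1/\Sigma]$ has trivial class group, $H^2(\Z[1/\Sigma],\mu_p)$ injects into the sum of the local groups. So $\phi$ exists.

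Write $\delta=\dot\delta_j$. Over $B[\varepsilon_j]$, represent $\mathrm{ev}^{-1}(\mathbf x_l)$ by $\alpha_l+\varepsilon_j\alpha_l'$. The cocycle condition reads $d\alpha_l'=-\delta\cup\alpha_l$. Therefore
\[
w:=\sum_l\alpha_l'\cup\beta_l-\delta\cup\phi
\]
is a $2$-cocycle with values in $B(1)$, and its local invariants sum to zero. We compute them.

At $v\in T$ we have $\delta|_{G_v}=0$. These primes contribute $\sum_l\mathbf y_l\cdot\mathrm{ram}(\alpha'_l)$, whose top coefficient is $\sum_l\mathbf y_l\MM[[j]]\mathbf x_l$. At $v\in\Sigma\setminus T$ we again have $\delta|_{G_v}=0$. So $\alpha_l'$ restricts to a class in $\cL_v(B)$, and the invariant is zero. At any other prime where $\delta$ is unramified, all the cochains are unramified and the invariant is zero.

Finally let $\delta$ ramify at $q$. Then $q\equiv1\bmod p$ and $q$ is not split. On $G_q$ we can write $\alpha_l+\varepsilon_j\alpha_l'=d(m_l+\varepsilon_jm_l')$. This gives
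\[
m_l=\frac{\alpha_l(\Frob_x)}{\rho(\Frob_x)-1},\qquad\alpha_l'=\delta\cup m_l+dm_l'.
\]
So $w$ is cohomologous on $G_q$ to $-\delta\cup(\phi-\sum m_l\cup\beta_l)$. The second factor is an unramified cocycle with value $\Theta(\Frob_x)$ at $\Frob_x$. Hence the invariant is $-\delta(\tau_x)\Theta(\Frob_x)$.
\end{proof}

Let $\Omega$ be the compositum of $F$, $\Q(\mu_{N_0})$, all abelian $p$-extensions of $\Q$ and all fields $\Q(d^{1/p^a})$ with $d\in\Q^*$. Call a Galois number field \emph{monomial} if every irreducible representation of its Galois group is induced from a one-dimensional character.

\begin{lemma}\label{lIndep}
Assume that $\dot\delta_1,\dots,\dot\delta_{j-1}$ are linearly independent. Let $\alpha_1,\dots,\alpha_r$ and $\beta_1,\dots,\beta_s$ be cocycles with values in $B(\rho)$ and $B(\rho^{-1})(1)$ respectively. Assume that each list gives independent classes modulo the maximal ideal.
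\begin{enumerate}
\item[(a)] For each prime $\ell\ne p$ ramified in $F$, the map $(\alpha,\beta):G_\Omega\cap N_\ell\to B^r\times B^s$ is surjective.
\item[(b)] Let $E$ be the Galois field cut out by $\mu_{N_0}$, $\rho$, the $\alpha_l$ and $\beta_l$, finitely many characters of $p$-power order, a radical $d^{1/p^a}$, and possibly a cochain $\phi$ with $d\phi=\sum\alpha_l\cup\beta_l$. Then $E$ is monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $F\cap\Q(\mu_{N_0})=\Q$, the group $\Gal(F/\Q)$ is a direct factor of $\Gal(\Omega/\Q)$. It acts without invariants on $k$ and $k^*$. So restriction to $G_\Omega$ is injective on $H^1(G_\Q,k)$ and $H^1(G_\Q,k^*)$.

The image of $G_\Omega$ under $(\alpha,\beta)$ is a Galois submodule. Some element of $G_\Q$ has $\rho=1$ and acts on $\mu_p$ by $-1$, so the image is a product $W_1\times W_2$. The values of $\rho$ on $G_{\Q(\mu_p)}$ generate the ring $B$, so $W_1$ and $W_2$ are $B$-modules. They surject onto $k^r$ and $k^s$, and hence are everything by Nakayama's lemma. Now let $\tau$ be an inertia element at $\ell$ with $\psi(\tau)\ne1$. Then $\tau-1$ is invertible on both modules, so the commutators $[\tau,g]$ with $g\in G_\Omega$ already give all values.

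(b) Let $E_2$ be cut out by $\rho$, the $\alpha_l$ and the characters, and put $E_1=E_2(\mu_{N_0})$. Then $\Gal(E_1/\Q)$ is metabelian. Since $E_2/F$ is a $p$-extension, $E_2\cap\Q(\mu_{N_0})$ has odd degree. So $\Gal(E_1/\Q)$ has a central element $\iota$ that is trivial on $E_2$ and inverts $\mu_{N_0}$.

The cochains $\beta_l$, $\phi$ and the Kummer cocycle are homomorphisms on $G_{E_1}$. They show that $\Gal(E/E_1)$ is an abelian $p$-group on which $\iota$ acts by $-1$. Hence $H^2(\Gal(E_1/\Q),\Gal(E/E_1))=0$, and $\Gal(E/\Q)$ is a semidirect product. By the method of little groups, each irreducible representation is induced from the product of a character and an irreducible representation of a subgroup of $\Gal(E_1/\Q)$. Such subgroups are metabelian, hence monomial.
\end{proof}

\section{Oscillation results}\label{sOsc}
Fix $D\ge2$. Consider the nontrivial irreducible monomial Artin representations $\varrho$ of $G_\Q$ with image of order at most $D$. Their $L$-functions are entire. Given $c>0$, call $\varrho$ \emph{exceptional} if $L(s,\varrho)$ has a zero with $\mathrm{Re}\,s\ge1-c$ and $|\mathrm{Im}\,s|\le\ff(\varrho)^D$.

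\begin{lemma}\label{lZero}
For every $\epsilon>0$ there is $c=c(D,\epsilon)>0$ such that the number of exceptional $\varrho$ with $\ff(\varrho)\le W$ is $O(W^\epsilon)$.
\end{lemma}

\begin{proof}
Take $c\le1/100$. Let $\lambda_\varrho$ be completely multiplicative, with $\lambda_\varrho(q)=\tr\varrho(\Frob_q)$ for unramified $q>D^{1/c}$ and $\lambda_\varrho(q)=0$ at other primes. Then $|\lambda_\varrho(n)|\le n^c$.

For $\varrho\not\cong\varrho'$, Mackey's formula shows that $L(s,\varrho\otimes\overline{\varrho'})$ is a product of $L$-functions of nontrivial Hecke characters. Comparing Euler products, we see that $\sum\lambda_\varrho(n)n^{-s}$ and $\sum\lambda_\varrho(n)\overline{\lambda_{\varrho'}(n)}n^{-s}$ are holomorphic for $\mathrm{Re}\,s\ge3/4$, and are $\ll_{c,D}(W|s|)^{O_D(1)}$ there. The first series vanishes at the zeros of $L(s,\varrho)$. Below, $C$ is a large constant depending only on $D$.

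Put $U=W^{10C}$ and $b_n=\sum_{d\mid n,\,d\le U}\mu(d)$. Let $s_\varrho$ be an exceptional zero. Apply Mellin inversion and move the contour to $\mathrm{Re}\,s=3/4$. The zero cancels the pole of the Gamma function, so
\[
\sum_n\lambda_\varrho(n)b_nn^{-s_\varrho}e^{-n/U^6}\ll W^CU\cdot U^{-6/5}=W^{-C}.
\]
We have $b_1=1$ and $b_n=0$ for $1<n\le U$. So some dyadic range $V<n\le2V$ with $U\le V\le U^{12}$ contributes $\gg1/\log W$. Suppose that $J$ representations share the same $V$.

The vectors $v_\varrho=(\lambda_\varrho(n)(n/V)^{1-s_\varrho}e^{-n/2V})_{n\geq1}$ satisfy $\|v_\varrho\|^2\ll V^{1+2c}$. Another contour shift gives $\langle v_\varrho,v_{\varrho'}\rangle\ll W^CV^{3/4}\le V^{0.85}$. The dyadic sum equals $V^{1-s_\varrho}\langle v_\varrho,v\rangle$, for a vector $v$ independent of $\varrho$ with $\|v\|^2\ll V^{c-1}$. The Hal\'asz--Montgomery inequality
\[
\sum_\varrho|\langle v_\varrho,v\rangle|^2\le\|v\|^2\max_\varrho\sum_{\varrho'}|\langle v_\varrho,v_{\varrho'}\rangle|
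\]
now yields $JV^{-2c}(\log W)^{-2}\ll V^{3c}+JV^{c-0.15}$. Hence $J\ll V^{6c}\le W^{720Cc}$. Take $c$ small.
\end{proof}

From now on $Z:=\exp((\log\log X)^3)$. An \emph{interval} is a set $(y,y(1+1/\log X)]$, where $y=Z(1+1/\log X)^i\le X$ for an integer $i\ge0$. A \emph{random prime $x$ over an interval} is obtained by choosing a prime $q$ uniformly from the interval, and then a prime $x$ of $\overline\Q$ above $q$ according to the Galois invariant measure.

\begin{prop}\label{pCheb}
Let $E$ be monomial of degree at most $D$ with $\ff(E)\le X^3$. Let $h$ be a function on $\Gal(E/\Q)$ with $|h|\le1$, and let $w>1$ be squarefree. Assume that
\begin{itemize}
\item for each prime $\ell\mid w$ there are $\sigma\in N_\ell$ and $\zeta'\ne1$ with $h(\sigma g)=\zeta'h(g)$ for all $g$;
\item no exceptional representation $\varrho$ of $\Gal(E/\Q)$ has $w\mid\ff(\varrho)$.
\end{itemize}
Then for a random prime $x$ over an interval with left endpoint $y$,
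\[
\mathbb E\,h(\Frob_x)\ll(y^{-c}+w^{-D})(\log X)^4 .
\]
\end{prop}

\begin{proof}
We may average $h$ over conjugation. The resulting class function has mean zero on each coset of each $N_\ell$. So it only involves irreducible $\varrho$ with $w\mid\ff(\varrho)$, and these are not exceptional. The explicit formula \cite[Section 5.6]{IK}, truncated at height $\min(y,\ff(\varrho)^D)$, bounds the sum of $\tr\varrho(\Frob_q)$ over the interval by $O(y(y^{-c}+w^{-D})(\log X)^2)$. The interval contains $\gg y/(\log X)^2$ primes by the prime number theorem.
\end{proof}

Given $0<\delta<1$, we will apply Lemma \ref{lZero} with $\epsilon=\delta/10$. Let $\mathcal E$ be the set of primes dividing $\ff(\varrho)$ for some exceptional $\varrho$ with $\ff(\varrho)\le X^3$. Then
\begin{equation}\label{eE}
|\mathcal E|\ll X^{\delta/3}.
\end{equation}

\section{Character sums}\label{sChar}
\subsection{Parametrization by boxes}
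By the Kronecker--Weber theorem, $\Hom(G_\Q,A)=\bigoplus_q\Hom(\Z_q^*,A)$. Call a ramified prime $q$ \emph{variable} if $q>Z$ and its inertia group lies in $\ker\psi$ and has order divisible by $p$. Write
\[
\varphi=\varphi_0+\sum_i\varphi_{x_i},
\]
where the $x_i$ lie above the variable primes $q_i$. Assume that no two ramified primes lie in one interval. The \emph{box} of $\varphi$ is obtained by varying the $x_i$ while fixing $\varphi_0$, the inertia groups $C_i$, the interval of each $q_i$ and the class of each $q_i$ modulo $N_0$.

The field $F$ and complex conjugation are constant on a box. The uniform measure $\PP$ on a box is induced by independent random primes $x_i$, conditioned on their classes modulo $N_0$. A statement holds for \emph{almost all boxes} if the exceptions contain $o(\#\cF(X))$ fields in total.

\begin{lemma}\label{lBox}
\begin{enumerate}
\item[(a)] The proportion of $\varphi\in\cF(X)$ with $d\mid\ff(\varphi)$ is $O(d^{-1/2})$.
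\item[(b)] Up to $o(\#\cF(X))$ fields, $\cF(X)$ is a disjoint union of boxes with the following properties. There are $O(\log\log X)$ ramified primes, of which $o(\log\log X)$ are at most $Z$. Each nontrivial cyclic subgroup of $A$ is the inertia group of $(1+o(1))\log\log X$ primes.
\item[(c)] Given $t$ and $\epsilon>0$ there is $\delta>0$ such that, for large $X$, all but a proportion $\epsilon$ of $\cF(X)$ have at least $t$ primes above $X^\delta$ with each nontrivial cyclic inertia group.
\item[(d)] Let $0<\eta<1/(5t)$. A positive proportion of $\cF(X)$ have $\ff(F)\le X^\eta$ and have at least $t$ primes above $X^{1/(4t)}$ with inertia group $C_\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the multiplicative function on squarefree integers with $g(q)=|\Hom(\Z_q^*,A)|-1$. The number of all homomorphisms with $\ff\le X$ is $H(X)=\sum_{d\le X}g(d)$. By the Landau--Selberg--Delange method \cite[Theorem 13.2]{Kou}, $H(X)\sim c_0X(\log X)^{b-1}$, where $b$ is the number of nontrivial cyclic subgroups of $A$. At most $g(d)H(X/d)\ll H(X)g(d)/d$ homomorphisms have $d\mid\ff$.

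Let $d\le X^{1/2}$ be a product of one or two primes tending to infinity. It follows that prescribed nonzero components at these primes occur with proportion $(1+o(1))d^{-1}(1-\log d/\log X)^{b-1}$. Suppose that $y_1\to\infty$, $\log y_2/\log y_1\to\infty$ and $y_2=X^{o(1)}$. By Chebyshev's inequality, $100\%$ of the homomorphisms have $(1+o(1))\log(\log y_2/\log y_1)$ primes in $(y_1,y_2]$ with each given nontrivial cyclic inertia group. In particular $100\%$ are surjective. Changing the component at $2$ gives any complex conjugation, so $\#\cF(X)\asymp H(X)$. This proves (a) and (c).

For (b), take $y_1=Z$ and $y_2=X^{1/\log\log X}$. The mean number of ramified primes outside $(y_1,y_2]$ is $O(\log\log\log X)$. The mean number of pairs in a common interval is $o(1)$. Finally, $\ff$ varies by a factor $1+o(1)$ on a box, so the boxes that straddle $X$ are negligible.

For (d), start from $\varphi_1\in\cF(X^\eta)$. Add components with image $C_\chi$ at $t$ primes in $(X^{1/(4t)},X^{1/(2t)}]$, with product $d$, and at one more prime between $X/(2d\ff(\varphi_1))$ and $X/(d\ff(\varphi_1))$. Each field arises $O(1)$ times. The number of choices is $\gg(X/\log X)\sum_{\varphi_1}\ff(\varphi_1)^{-1}\gg H(X)$.
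\end{proof}

By (c), in almost all boxes some prime $\ell>Z$ is totally ramified in $K_e$. Hence $F\cap\Q(\mu_{N_0})=\Q$, and Sections \ref{sLocal} and \ref{sTwist} apply. We consider only such boxes, and we assume that they are as in (b).

\subsection{Random matrices}
Let $\mu_{u,n}$ be the law of the cokernel of a Haar random map $\OO^{n+u}\to\OO^n$. We use the following standard facts. The $H$-moment of $\mu_{u,n}$, that is, the mean number of surjections onto $H$, is $\#\Sur(\OO^n,H)|H|^{-n-u}\le1$. We have $\mu_{u,n}\to\mu_u$ as $n\to\infty$, and $\mu_u$ has moments $|H|^{-u}$. Row and column operations show that
\begin{equation}\label{eCond}
\mu_u(M)=\mu_u(\rk=n)\,\mu_{u,n}(\mm M)\qquad\text{if }\rk M=n .
\end{equation}
We also use the method of moments \cite{WW,SW} in the following form. If the moments of a sequence of random finite $\OO/\pi^N$-modules converge to those of a probability measure whose moments are at most $1$, then the sequence converges in law to that measure.

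\begin{lemma}\label{lRandom}
Let $I$ and $T$ be finite sets and $m=|I|$. For $i\in I\cup T$ let $b_i\in k^{n_0+u}$ and $c_i\in k^{n_0}$ be independent and uniform. Let $d_{ii}\in k$ be arbitrary random variables. Let the $d_{ij}\in k$ with $i\ne j$ be uniform, independent of each other and of all the above. Consider the equations in $\alpha\in k^{n_0}$ and $(y_j)$
\begin{equation}\label{eSystem}
\sum_jy_jb_j=0,\qquad c_i\cdot\alpha+\sum_jd_{ij}y_j=0 .
\end{equation}
Suppose that $m-n_0\to\infty$ and $|T|\to\infty$.
\begin{enumerate}
\item[(a)] With $i,j\in I$, the dimension of the solution space converges in law to the rank under $\mu_u$.
\item[(b)] With $j\in I\cup T$ and $i\in I\setminus T$, the solution space has dimension $|T|-u$ with probability $1-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We count independent $r$-tuples of solutions, so that now $y_j\in k^r$. Let the $y_j$ span a space $W$ of dimension $s$. The first equation holds with probability $Q^{-s(n_0+u)}$. Independently, the others hold modulo $W$ with probability $Q^{-(r-s)m}$. Given this, the $i$-th equation holds with probability $Q^{-s}$, independently in $i$, provided that the $y_j$ with $j\ne i$ span $W$. This proviso fails for at most $r$ indices.

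All but a proportion $o(1)$ of the $Q^{r(n_0+m)}$ tuples have $s=r$ and no such index. So the tuples with $s=r$ contribute $Q^{-ru}+o(1)$. There are $O(Q^{rn_0+sm})$ tuples with a given $s<r$, and they contribute $O(Q^{(r-s)(n_0-m)})=o(1)$. Apply the method of moments.

(b) We count linear relations among the equations. The mean number of nonzero relations involving only the first $n_0+u$ equations is at most $Q^{n_0+u-m}$. Any other candidate relation kills the coefficients of $\alpha$ with probability $Q^{-n_0}$. It then kills that of $y_j$ with probability $Q^{-1}$, independently, for all $j$ but at most one. So the mean number of these relations is at most $Q^{u+1-|T|}$.
\end{proof}

\subsection{The first layer}
\begin{prop}\label{pFirst}
Write $n=\rk Y(K)$. On almost all boxes there is an event $\cG$ such that, for each fixed $j$,
\[
\PP(\cG,\ n=j)=\PP(\cG)\,\mu_u(\rk=j)+o(1),\qquad\PP(\text{not }\cG,\ n\le j)=o(1),
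\]
and $\PP(\cG,\ I_e\cdot e\Cl(K)\not\cong Y(K))=o(1)$. For fixed $\epsilon>0$ we have $\PP(\cG)=1-o(1)$ if $R(K)\le(c_e-\epsilon)\log\log X$, and $\PP(\cG)=o(1)$ if $R(K)\ge(c_e+\epsilon)\log\log X$.
\end{prop}

\begin{proof}
Take $D$ large in terms of $A$. By Lemma \ref{lBox}(a),(c) and \eqref{eE}, it suffices to treat, for each fixed $\delta>0$, the boxes in which some prime $\ell>X^\delta$ outside $\mathcal E$ is totally ramified in $K_e$. We apply Proposition \ref{pCheb} with $w=\ell$, so its second hypothesis is automatic. The fields that occur are monomial by Lemma \ref{lIndep}(b).

Call a quantity \emph{negligible} if it is $O(Z^{-c'})$ for a constant $c'>0$. The random variables below take $\exp(O((\log\log X)^2))$ values. So negligible errors in their Fourier coefficients give negligible errors in total variation.

\emph{Step 1: the abelian symbols.} Put $\theta_0=\theta\circ\varphi_0$ and $s_i=\theta_0(\Frob_{q_i})$. Let $\mathbf a$ be the list of the $\chi_{x_i}(v)$, where $v\ne q_i$ runs over the ramified primes, variable or not. We claim that, up to negligible error, $\mathbf s=(s_i)$ is uniform and independent of $\mathbf a$.

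Consider a character of $(\mathbf a,\mathbf s)$ that is nontrivial on $s_i$, and freeze all variables but $x_i$. Up to a constant it equals $\theta_0(\Frob_{q_i})^b\,\xi(q_i)\,\chi_{x_i}(d)$, where $\theta_0^b\ne1$, and $\xi$ has $p$-power order and is unramified at $\ell$. Let $\tau$ generate tame inertia at $\ell$ and let $\iota$ be a complex conjugation. The elements $\tau^{p^a}$ and $\tau\iota\tau\iota$ of $N_\ell$ are trivial on $\Q(\mu_{N_0},d^{1/p^a})$, and their images under $\theta_0$ generate $\theta(A)$. Proposition \ref{pCheb} proves the claim.

Normalize $\Frob_{x_i}$ by $\chi_{x_i}(\Frob_{x_i})=1$. Given $\mathbf a$, the values $\theta(\Frob_{x_i})$ are then independent and uniform, up to negligible error. Among the indices with $\theta(\Frob_{x_i})\in\chi(C_i)$, let $I$ consist of those with $\chi(C_i)\ne1$, and let $T$ consist of those with $C_i=\langle\gamma_e\rangle$.

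Modulo $\pi$, the cocycle $z_v$ is a homomorphism cutting out the order $p$ quotient of $\chi(G_v)$. So for $i\in I$ the condition $\cL_{q_i}(k)$ has the form $\alpha(\Frob_{x_i})=t_i\alpha(\tau_{x_i})$. For $i\notin I$ it is the unramified condition.

Let $S_0$ be the Selmer group of $k$ with the conditions $\cL_v$ at the primes dividing $\ff(\varphi_0)$ and the unramified conditions elsewhere. Let $S_0^*$ be its dual. They depend only on $\mathbf a$, and have dimensions $n_0$ and $n_0+u$. The everywhere unramified Selmer group has dimension $R(K)$, and the two structures differ only at ramified primes up to $Z$. Hence $n_0=R(K)+o(\log\log X)$.

Given $\mathbf a$, the size $m=|I|$ is a sum of independent Bernoulli variables, with mean $(c_e+o(1))\log\log X$ and variance $\asymp\log\log X$. So $|m-n_0|\to\infty$ in probability. Similarly $|T|\to\infty$ in probability. Let $\cG$ be the event $m>n_0$. As $n\ge n_0-m$, it only remains to prove the two claims about what happens on $\cG$.

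\emph{Step 2: the matrix.} Fix a value of $(\mathbf a,\mathbf s)$ in $\cG$, so that $n_0=O(\log\log X)$. Let $\mathcal P$ be the set of all split primes that can occur as some $q_i$ in the box, and let $\widetilde S$ be $S_0$ relaxed at $\mathcal P$. Put $\mathcal R=\bigoplus_{q\in\mathcal P}H^1(G_q,k)/H^1_{\rm nr}$. For $x$ above $q\in\mathcal P$, let $e_x\in\mathcal R$ be the class at $q$ with value $1$ at $\tau_x$. Poitou--Tate duality gives an exact sequence
\[
0\to S_0\to\widetilde S\to\mathcal R\xrightarrow{\ b\ }(S_0^*)^\vee ,
\]
where $b(e_x)$ is evaluation at $\Frob_x$. Choose a linear map $\varsigma:\mathcal R\to\widetilde S$ that is a section over $\ker b$. For $i,j\in I\cup T$, put $b_i=b(e_{x_i})$, let $c_i\in S_0^\vee$ be evaluation at $\Frob_{x_i}$, and put
\[
d_{ij}=\varsigma(e_{x_j})(\Frob_{x_i}),
\]
subtracting $t_i$ if $i=j\in I$. Write classes as $\alpha+\varsigma(\sum y_je_{x_j})$ with $\alpha\in S_0$. Then $\Sel(k)$ and $\Sel^T(k)$ are the solution spaces in parts (a) and (b) of Lemma \ref{lRandom}.

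By Lemmas \ref{lRandom}, \ref{lGW} and \ref{lLiu}, it is enough to show that the entries are distributed as in Lemma \ref{lRandom}, up to negligible error. This follows if characters of the following two kinds, multiplied by the indicator function of $(\mathbf a,\mathbf s)$, have negligible mean.

\emph{Step 3: nontrivial characters of the $b_i$ and $c_i$ alone.} Freeze all variables but a suitable $x_i$. Expand the conditions on $x_i$ coming from $(\mathbf a,\mathbf s)$ into characters, keeping the condition that $q_i$ is split. We obtain functions
\begin{equation}\label{eh}
h(g)=h_0(g)\,\mathbf e\big(\pi^{-1}(\alpha(g)+\beta(g))\big)
\end{equation}
of $g=\Frob_{x_i}$. Here $h_0$ factors through a subfield of $\Omega$ of bounded degree, and $(\alpha,\beta)\ne0$ lies in $S_0\times S_0^*$. Lemma \ref{lIndep}(a) with $B=k$ and Proposition \ref{pCheb} show that the mean is negligible.

\emph{Step 4: characters that are nontrivial on some $d_{ij}$ with $i\ne j$.} Freeze all variables but $x_i$ and $x_j$. Expand the two conditions on $\chi_{x_i}(q_j)$ and $\chi_{x_j}(q_i)$. We must bound the mean of $f_1(x_i)f_2(x_j)\Psi(x_i,x_j)$, where $|f_1|,|f_2|\le1$ and
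\[
\Psi=\chi_{x_i}(q_j)^{\nu}\chi_{x_j}(q_i)^{\nu'}\mathbf e\big(\pi^{-1}(\lambda d_{ij}+\lambda'd_{ji})\big),\qquad(\lambda,\lambda')\ne0 .
\]
Partition the $x_j$ according to $(b_j,c_j)$ and apply the Cauchy--Schwarz inequality. It then suffices to bound the mean of $\Psi(x,x_j)\overline{\Psi(x,x_j')}$ over split $x$, where $x_j$ and $x_j'$ lie above distinct primes and have the same $(b_j,c_j)$. We show that this function has the form \eqref{eh} with $(\alpha,\beta)\neq0$.

The difference of the two values of $d_{ij}$ is $\alpha(\Frob_x)$, where $\alpha=\varsigma(e_{x_j}-e_{x_j'})$. Among the primes of $\mathcal P$, this class ramifies exactly at $q_j$ and $q_j'$.

The difference of the two values of $d_{ji}$ is $\Upsilon(\varsigma(e_x))$, where $\Upsilon(\alpha')=\alpha'(\Frob_{x_j})-\alpha'(\Frob_{x_j'})$. The functional $\Upsilon$ is the pairing with ramified local classes at $q_j$ and $q_j'$, and it vanishes on $S_0$. By Poitou--Tate duality there is a global class $\beta_0$ with the same ramification at these two primes that satisfies the conditions of $S_0^*$ elsewhere. By reciprocity, $\Upsilon$ is induced on $\widetilde S$ by a functional $\Upsilon_1$ on $\mathcal R$, with $\Upsilon_1(e_x)=-\beta_0(\Frob_x)$ for $x\nmid q_jq_j'$. Now $\Upsilon\circ\varsigma-\Upsilon_1$ vanishes on $\ker b$, so it is given by some $\beta_1\in S_0^*$. Thus the difference is $(\beta_1-\beta_0)(\Frob_x)$, and $\beta_1-\beta_0\ne0$ because it ramifies at $q_j$. We conclude as in Step 3.
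\end{proof}

\subsection{The higher layers}
\begin{prop}\label{pHigher}
Let $M$ be a finite $\OO$-module and $\epsilon>0$. There is $t$ such that for every $\delta>0$ there is $\eta>0$ with the following property. Consider the boxes having at least $t$ indices $i$ with $C_i=C_\chi$ and interval above $X^\delta$. For almost all of them, and every set $\mathcal N$ of integers $n\geq 0$ with $Q^n\le X^\eta$,
\[
\Big|\PP(\rk Y\in\mathcal N,\ \mm Y\cong M)-\sum_{n\in\mathcal N}\PP(\rk Y=n)\,\mu_{u,n}(M)\Big|\le\epsilon .
\]
\end{prop}

\begin{proof}
Choose $N\ge2$ with $\mm^{N-2}M=0$. Then $\mm Y\cong M$ if and only if $\mm Y/\mm^NY\cong M$. There is $r$, independent of $n$, with the following property. Suppose that a random $\OO/\pi^{N-1}$-module has the $H$-moments of $\mu_{u,n}$, up to $o(1)$, for all $\OO/\pi^{N-1}$-modules $H$ of rank at most $r$. Then it equals $M$ with probability within $\epsilon/2$ of $\mu_{u,n}(M)$. Indeed, otherwise we could pass to a sequence of counterexamples with $n$ constant or $n\to\infty$, contradicting the method of moments.

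Below, the exponents $O(1)$ depend only on $A$, $N$ and $r$. We take $D$ large in terms of these, then $c$ from Lemma \ref{lZero}, and finally $\eta$ small.

\emph{Step 1: cells.} By Step 1 of the previous proof, if $t$ is large then at least $N-1$ of the $t$ primes are not split, outside an event of probability $\epsilon/4$. Condition on their values under $\psi$, and relabel so that $q_1,\dots,q_{N-1}$ are not split. Freeze all other variables, and let $f$ be the product of all the other ramified primes. Condition also on the values $\chi_{x_i}(v)$ for $i<N$ and $v\mid pf$.

The resulting \emph{cell} is a product $\mathcal X_1\times\dots\times\mathcal X_{N-1}$. Each variable has been divided into $(\log X)^{O(1)}$ classes. After discarding probability $o(1)$, we may assume that each $\mathcal X_i$ has measure at least $(\log X)^{-O(1)}$. We also discard the cells for which $N_0f$ is divisible by $\ff(\varrho)$ for an exceptional $\varrho$ with $\ff(\varrho)\ge Z$. By Lemmas \ref{lZero} and \ref{lBox}(a), these contain $o(\#\cF(X))$ fields in total.

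Take any member of a cell as base point, and let $G$ be the group cut out by the ratios $\chi_{x_i}/\chi_{x_i'}$ with $x_i,x_i'\in\mathcal X_i$. Section \ref{sTwist} applies. So $n=\rk Y$ is constant on the cell, and we have a matrix $\MM$. It suffices to compute the moments on a cell with $Q^n\le X^\eta$.

Let $w\ge Z$ be the prime-to-$p$ part of $\ff(F)$. We have $n\le R(K)+O(\log\log X)$ and $Q^{R(K)}\le\#\Cl(F)\le w^{O(1)}$. So $P_0:=Q^n\log X$ satisfies
\begin{equation}\label{eP}
P_0\le w^{O(1)},\qquad P_0\le X^{2\eta}.
\end{equation}
Call a quantity \emph{large} if its absolute value is at least $P_0^{-O(1)}$.

\emph{Step 2: reduction to characters.} Write $\MM(\xi)=\pi\MM'$. Then $\mm Y/\mm^NY$ is the cokernel of the transpose of $\MM'$. Hence
\[
\#\Sur(\mm Y,H)=|H|^{-n-u}\sum_{\mathbf h}\ \sum_{\mathbf h'\in\widehat H^{n+u}}\mathbf h'(\MM'\mathbf h),
\]
where $\mathbf h$ runs over the generating $n$-tuples of $H$. The trivial character $\mathbf h'$ gives the moment of $\mu_{u,n}$. Every other term is a nontrivial character of $\MM'$, because $\mathbf h$ generates $H$. So it has the form
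\[
\Phi=\mathbf e\big(\pi^{-j-1}\tr(P\,\MM(\xi))\big),\qquad 1\le j<N,\quad P\not\equiv0\bmod\pi .
\]
The map $\OO^n\to(\mathrm{Frac}(\OO)/\OO)^{n+u}$ given by $\pi^{-j}P$ factors through $H$. So $P\bmod\pi$ has rank at most $r$. Write it as $\sum_l\mathbf x_l\mathbf y_l$ with independent columns and independent rows. It is enough to show that the mean of $\Phi$ on the cell is at most $|H|^{-n}/\log X$. Suppose not. Then this mean is large.

\emph{Step 3: differencing.} Freeze $x_{j+1},\dots,x_{N-1}$ so that the mean stays large. For $i=1,\dots,j-1$ in turn we will find $x_i,x_i'\in\mathcal X_i$ above distinct primes outside $\mathcal E$, with the following properties. With $\delta_i=\chi_{x_i}/\chi_{x_i'}$, the relations \eqref{eLower} hold for all $I\subseteq[i]$. Moreover the multiplicative difference $\Phi_i$ of $\Phi$ along $\delta_1,\dots,\delta_i$ has large mean over $x_{i+1},\dots,x_j$.

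Suppose that this has been done for $i-1$. By \eqref{eE} and \eqref{eP}, the mean stays large when we remove from $\mathcal X_i$ the primes above $\mathcal E$. The vectors $\MM[I\cup\{i\}]\mathbf x_l$ and $\mathbf y_l\MM[I\cup\{i\}]$, for $I\subseteq[i-1]$, are linear in $\dot\delta_i$ and take $P_0^{O(1)}$ values. So $\mathcal X_i$ splits into $P_0^{O(1)}$ classes such that these vectors vanish whenever $x_i$ and $x_i'$ are in the same class. Some class makes a large contribution. By the Cauchy--Schwarz inequality in $x_{i+1},\dots,x_j$, the pairs $(x_i,x_i')$ from this class make a large contribution to the mean of $\Phi_i$. The pairs above a single prime contribute $O(X^{-\delta/2})$. So a suitable pair exists.

\emph{Step 4: the last variable.} Let $\Sigma$ consist of the primes dividing $pf$ and the primes below $x_i,x_i'$ for $i<j$. Split $\mathcal X_j$ into $O(1)$ classes according to the values $\chi_{x}(v)$ for $v\in\Sigma$. One class $\mathcal X$ makes a large contribution to the mean of $\Phi_{j-1}$.

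Fix $x'\in\mathcal X$, and apply \eqref{eDiff} and Proposition \ref{pRec} with $\delta_j=\chi_x/\chi_{x'}$. For $x\in\mathcal X$ above a different prime than $x'$, we obtain
\[
\Phi_{j-1}(x)=\text{const}\cdot\mathbf e\big(\pi^{-1}\varkappa\,\mathrm{top}\,\Theta(\Frob_x)\big),
\]
where $\varkappa=\dot\chi_x(\tau_x)$ is a nonzero constant. Expand the conditions on the $\chi_x(v)$ into characters $\chi_x(d)$. We find a function
\[
h(g)=h_0(g)\,\mathbf e\big(\pi^{-1}\varkappa\,\mathrm{top}\,\Theta(g)\big)
\]
with large mean over the interval of $q_j$. Here $h_0$ is bounded by $1$, is supported where $\psi\ne1$, and factors through $F(\mu_{N_0},d^{1/p^a})$.

The $\dot\delta_i$ with $i<j$ are independent, since they ramify at distinct primes. By Lemma \ref{lIndep}(b), $h$ factors through a monomial field $E$ of degree at most $D$, unramified outside $\Sigma$ and $N_0$. No exceptional representation of $\Gal(E/\Q)$ has $w\mid\ff(\varrho)$. Indeed, it would be unramified at the primes chosen in Step 3, so $\ff(\varrho)\geq Z$ would divide $N_0f$, and we discarded such cells.

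Let $\ell\mid w$ be prime, let $g_1,g_2\in G_\Omega\cap N_\ell$, and put $\sigma=[g_1,g_2]$. Then $\alpha_l(\sigma)=\beta_l(\sigma)=0$ for all $l$, and
\[
\Theta(\sigma g)-\Theta(g)=\phi(\sigma)=\pm\sum_l\big(\alpha_l(g_1)\beta_l(g_2)-\alpha_l(g_2)\beta_l(g_1)\big).
\]
By Lemma \ref{lIndep}(a), the right side takes every value in $B$. So Proposition \ref{pCheb} applies, and gives
\[
P_0^{-O(1)}\ll(X^{-c\delta}+w^{-D})(\log X)^4 .
\]
This contradicts \eqref{eP} for $D$ large and $\eta$ small.
\end{proof}

\section{Proof of the main theorems}\label{sProof}
\begin{proof}[Proof of Theorem \ref{tMain}]
Up to $o(\#\cF(X))$ fields, $\cS(X)$ is a union of boxes. Let $\kappa(X)\#\cS(X)$ be the number of its fields that lie in the events $\cG$ of Proposition \ref{pFirst}.

Let $j=\rk M$. We have $Y\cong M$ if and only if $\rk Y=j$ and $\mm Y\cong\mm M$. Apply Proposition \ref{pHigher} to $\mm M$ and $\mathcal N=\{j\}$, with an arbitrarily small error. By Lemma \ref{lBox}(c), the boxes to which it does not apply have arbitrarily small density once $\delta$ is small. Hence
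\[
\#\{K\in\cS(X):Y\cong M\}=\mu_{u,j}(\mm M)\,\#\{K\in\cS(X):\rk Y=j\}+o(\#\cF(X)).
\]
Proposition \ref{pFirst} and \eqref{eCond} now give (i), (ii) and the first claim of (iii).

Under the further hypothesis of (iii), we have $\rk Y\le R(K)+O(\log\log X)=o(\log X)$. So Proposition \ref{pHigher} applies with $\mathcal N$ the set of all ranks that occur. By Proposition \ref{pFirst}, the rank tends to infinity outside a set of $o(\#\cF(X))$ fields. Since $\mu_{u,n}(M)\to\mu_u(M)$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tPositive}]
The number $\mu':=\sum_j\mu_u(\rk=j)\mu_{u,j}(M)$ is positive. Put $\epsilon=\frac12\min(\mu',\mu_u(M))$. Take $t$ from Proposition \ref{pHigher}, put $\delta=1/(5t)$, and let $\eta$ be the resulting constant. Now take $\eta'$ so small that $\ff(F)\le X^{\eta'}$ implies $Q^{\rk Y}\le X^\eta$ on our boxes. This is possible because $Q^{R(K)}\le\#\Cl(F)\ll\ff(F)^{O(1)}$.

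Let $\mathcal U$ be the union of the boxes with $\ff(F)\le X^{\eta'}$ to which Propositions \ref{pFirst} and \ref{pHigher} apply. By Lemma \ref{lBox}(d), $\mathcal U$ has positive lower density. Let $\kappa$ be the proportion of $\mathcal U$ lying in the events $\cG$. By the two propositions, the proportion of $\mathcal U$ with $\mm Y\cong M$ is at least
\[
\kappa\mu'+(1-\kappa)\mu_u(M)-\epsilon-o(1)\ \ge\ \epsilon-o(1),
\]
whatever the value of $\kappa$. The last assertion of the theorem follows from the case $M=0$ and Lemma \ref{lLiu}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cLiu}]
Apply Theorem \ref{tMain}(i) and (ii) to the set of $K\in\cF(X)$ with $R(K)\le\frac12c_e\log\log X$.
\end{proof}

\end{document}
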